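\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\oo}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Cofactors and determinantal equations of general plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=(m_{ij})$ be a homogeneous square matrix of integers with trace $d$.
Chiantini and Migliore determined when a general ternary form of degree $d$
is the determinant of a matrix of forms of degrees $m_{ij}$. We give a short,
elementary proof of their theorem, valid in every characteristic. It is a
single induction showing that the determinant map has surjective differential
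at some point, and its one computation is a divisibility between monomials in
two variables. A variant of the induction shows that ``general'' can be
replaced by ``squarefree''.
\end{abstract}

\maketitle

\section{Introduction}

Writing the equation of a plane curve as a determinant is an old problem. For
matrices of linear forms, a solution can be found in Dickson's paper
\cite{Dickson}, and a modern treatment in \cite{Beau}. When the entries are
allowed to have different degrees, the question takes the following form.

\begin{prob}\label{problem}
For which homogeneous square matrices of integers $M=(m_{ij})$, of trace $d$,
is a general ternary form of degree $d$ equal to $\det(f_{ij})$, for suitable
forms $f_{ij}$ of degree $m_{ij}$?
\end{prob}

Chiantini and Migliore gave the complete answer in \cite[Theorem 5.1]{CM}. It
is recalled below as Theorem \ref{main}. Their proof uses the Hilbert--Burch
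theorem to pass from matrices to finite subschemes of the curve. It then
combines the stabilization of the Hilbert function of these subschemes with a
study of the fibers of an incidence variety over a stratum of the Hilbert
scheme. The induction starts from the $2\times2$ case, which is drawn from the
main theorem of \cite{CCG}. The later papers \cite{CG} and \cite{ENS} use the
result as an input, and we know of no other proof of the full statement.

The proof given here needs none of these tools. We show directly that the
cofactors of a suitable matrix generate all forms of degree $d$. To go from
degree $d-1$ to degree $d$, we multiply the first row by the variable $z$. The
multiples of $z$ are then supplied by induction. The forms in the other two
variables $x,y$ are supplied by the cofactors of the first row, as one sees on
a bidiagonal matrix of powers of $x$ and $y$. The only theorem we quote is the
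differential criterion for a polynomial map to be open.

Several ideas come from earlier work. The necessity of the conditions, and the
plan of lowering the first row of $M$ until a zero entry can be removed, are
from \cite{CM}. The closest argument to ours is that of Chiantini and Geramita
\cite[Theorem 2.2]{CG}, on sums of determinants in four variables. They
describe the tangent space by means of cofactors, and follow the cofactors when
a row is multiplied by a linear form. The surjectivity needed for that step is
deduced there from the theorem of \cite{CM} itself, together with
Hilbert--Burch theory. Chiantini \cite[Theorem 2.1]{Ch} uses the same step for
pfaffians of ternary forms, relying on a weak Lefschetz theorem. Our
contribution is to observe that for Problem \ref{problem} the step requires
only the monomial computation of Lemma \ref{stairs}, even when $M$ has negative
entries, and that the induction can start from $1\times1$ matrices.

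Section 2 fixes the notation and recalls the two obstructions. Section 3
contains two lemmas on cofactors, and Section 4 the proof of the theorem.
Section 5, which is not needed for that proof, extends the result to all reduced
curves.

\section{Foundations}

Let $K$ be an algebraically closed field of any characteristic (in \cite{CM},
$K=\cc$). Put $R=K[x,y,z]$, and let $R_e$ be the vector space of forms of degree
$e$, so that $R_e=0$ for $e<0$. A property holds for a \emph{general} form of
degree $d\geq0$ if it holds on a non-empty Zariski open subset of $R_d$.

\begin{defn}
An $n\times n$ matrix of integers $M=(m_{ij})$ is \emph{homogeneous} if
$m_{ij}+m_{kl}=m_{il}+m_{kj}$ for all indices, that is, if any two rows differ
by a constant. The sum $d=\sum_i m_{i\sigma(i)}$ is then the same for all
permutations $\sigma$, and is called the \emph{degree} of $M$. The matrix is
\emph{well-ordered} if its entries weakly increase from left to right and
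weakly decrease from top to bottom.
\end{defn}

A homogeneous matrix can always be well-ordered by permuting its rows and
columns. We write $V(M)$ for the vector space of matrices $N=(f_{ij})$ with
$f_{ij}\in R_{m_{ij}}$. Problem \ref{problem} concerns the image of the
polynomial map
$$\det\colon V(M)\longrightarrow R_d .$$

The next two examples are those of \cite[Section 2]{CM}. In both, $M$ is
homogeneous and well-ordered, of degree $d\geq0$.

\begin{ex}\label{diag}
Suppose that $m_{kk}<0$ for some $k$. Then the first $k$ columns of any
$N\in V(M)$ vanish outside the first $k-1$ rows. Hence $\det N=0$.
\end{ex}

\begin{ex}\label{subdiag}
Suppose that $m_{k,k-1}<0$ for some $k$, and that $e=m_{kk}+\dots+m_{nn}$
satisfies $0<e<d$. Any $N\in V(M)$ has $f_{ij}=0$ for $j<k\leq i$. So $N$ is
block triangular, and $\det N$ is a product of forms of degrees $d-e$ and $e$.
Such products lie in a subvariety of $R_d$ of dimension at most
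$$\dim R_{d-e}+\dim R_e-1=\dim R_d-e(d-e)<\dim R_d .$$
\end{ex}

\section{Determinants and cofactors}

Let $M$ be homogeneous of degree $d$, and let $N\in V(M)$. The cofactor $C_{ij}$
of the $(i,j)$ entry of $N$ lies in $R_{d-m_{ij}}$ (for $n=1$, we have
$C_{11}=1$). Consider the ideals
$$J(N)=(C_{ij}: 1\leq i,j\leq n),\qquad I(N)=(C_{11},\dots,C_{1n}).$$
The ideal $J(N)$ is unchanged by a permutation of the rows, and $I(N)$ depends
only on the rows $2,\dots,n$.

\begin{defn}
A matrix $N\in V(M)$ is \emph{regular} if $R_d\subset J(N)$.
\end{defn}

\begin{lem}\label{open}
The regular matrices form a Zariski open subset of $V(M)$, possibly empty, on
which $\det$ is an open map.
\end{lem}

\begin{proof}
The differential of $\det$ at $N$ is the linear map
$$V(M)\longrightarrow R_d,\qquad (g_{ij})\longmapsto\sum_{i,j}g_{ij}C_{ij},$$
whose image is $J(N)_d$. So $N$ is regular exactly when this map is surjective,
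which is an open condition. A morphism of nonsingular varieties whose
differential is everywhere surjective is smooth, hence open
\cite[III, Proposition 10.4 and Exercise 9.1]{Ha}.
\end{proof}

\begin{lem}\label{stairs}
Let $M$ be homogeneous and well-ordered, of size $n\geq2$ and degree $d$, with
$m_{k,k-1}\geq0$ for $k=2,\dots,n$. Then every monomial of degree $d$ in $x,y$
is divisible by a maximal minor of the $(n-1)\times n$ matrix
$$B=\begin{pmatrix}
x^{m_{21}}&y^{m_{22}}&&&\\
&x^{m_{32}}&y^{m_{33}}&&\\
&&\ddots&\ddots&\\
&&&x^{m_{n,n-1}}&y^{m_{nn}}
\end{pmatrix},$$
where the blank entries are zero.
\end{lem}

\begin{proof}
The exponents are non-negative, since $m_{kk}\geq m_{k,k-1}$. Deleting the
$j$-th column of $B$ leaves two triangular blocks, and the minor is
$x^{p_j}y^{q_j}$, where
$$p_j=\sum_{k=2}^{j}m_{k,k-1},\qquad q_j=\sum_{k=j+1}^{n}m_{kk}.$$
Here $p_1=q_n=0$, and $m_{1j}+p_j+q_j=d$ by homogeneity.

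Given $x^sy^{d-s}$, take the largest $j$ such that $p_j\leq s$. We must check
that $q_j\leq d-s$. This is clear if $j=n$. If $j<n$, it follows from
$$s<p_{j+1}=p_j+m_{j+1,j}\leq p_j+m_{1j}=d-q_j .$$
Thus $x^{p_j}y^{q_j}$ divides $x^sy^{d-s}$.
\end{proof}

\section{The main result}

\begin{thm}[Chiantini--Migliore]\label{main}
Let $M=(m_{ij})$ be a homogeneous, well-ordered $n\times n$ matrix of integers,
of degree $d\geq0$. A general form in $R_d$ is the determinant of a matrix in
$V(M)$ if and only if:
\begin{enumerate}
\item $m_{kk}\geq0$ for $k=1,\dots,n$;
\item for each $k=2,\dots,n$ with $m_{k,k-1}<0$, the sum
$e_k=m_{kk}+\dots+m_{nn}$ equals $0$ or $d$.
\end{enumerate}
\end{thm}

Note that $e_k$ is the degree of the submatrix on the rows and columns
$k,\dots,n$.

\begin{proof}
Condition (1) is necessary by Example \ref{diag}. It gives $0\leq e_k\leq d$,
and then (2) is necessary by Example \ref{subdiag}.

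Conversely, assume (1) and (2). By Lemma \ref{open}, it suffices to find one
regular matrix in $V(M)$. We do so by induction on $n+d$. If $n=1$, then
$J(N)=R$ for every $N$. Let $n\geq2$.

\smallskip
\emph{Case 1: $m_{11}=0$ or $m_{nn}=0$.}
Delete the row and the column through this zero. This changes neither $d$ nor
the remaining sums $e_k$, so the smaller matrix $M'$ satisfies (1) and (2). By
induction there is a regular $N'\in V(M')$. Put
$$N=\begin{pmatrix}1&0\\0&N'\end{pmatrix}\qquad\text{or}\qquad
N=\begin{pmatrix}N'&0\\0&1\end{pmatrix},$$
respectively. Every cofactor of $N'$ is a cofactor of $N$, so $N\in V(M)$ is
regular.

\smallskip
\emph{Case 2: $m_{11}>0$ and $m_{nn}>0$.}
Now $0<e_k<d$ for all $k\geq2$, so (2) forces $m_{k,k-1}\geq0$ for all $k\geq2$.
Subtract $1$ from the first row of $M$, and call the result $M^-$. It is
homogeneous of degree $d-1$.

The inductive hypothesis applies to $M^-$ after an exchange of rows. Indeed, up
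to such an exchange, we may subtract $1$ instead from the lowest row of $M$ that
is equal to the first one. This keeps the matrix well-ordered, because rows
differ by constants. It creates no new negative entry, because all the entries
of that row are at least $m_{11}\geq1$. So the diagonal and the subdiagonal
remain non-negative, and (1) and (2) hold.

Consider the following two conditions on a matrix $N\in V(M^-)$:
$$\text{(a)}\quad R_{d-1}\subset J(N),\qquad\qquad
\text{(b)}\quad R_d=I(N)_d+zR_{d-1}.$$
Each is open, since it expresses the surjectivity of a linear map whose
coefficients are polynomials in those of $N$. Some matrix satisfies (a), by
induction. Some matrix satisfies (b), by Lemma \ref{stairs} applied to $M$: the
matrices $M$ and $M^-$ agree in the rows $2,\dots,n$, so we may take $B$ for
these rows of $N$. Two non-empty open subsets of a vector space meet, so there
is an $N$ satisfying both (a) and (b).

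Multiply the first row of $N$ by $z$, obtaining $\widetilde N\in V(M)$. The
cofactors of the first row do not change, and all the others are multiplied by
$z$. Hence
$$J(\widetilde N)\ \supset\ I(N)+zJ(N)\ \supset\ I(N)_d+zR_{d-1}\ =\ R_d ,$$
and $\widetilde N$ is regular.
\end{proof}

\begin{rem}
One may also require that $f_{ij}\neq0$ whenever $m_{ij}\geq0$, so that these
entries have degree exactly $m_{ij}$. The regular matrices with this property
form a non-empty open subset of $V(M)$, and its image in $R_d$ is open by Lemma
\ref{open}.
\end{rem}

\section{Determinantal equations of reduced plane curves}

Using a different linear form at each step of the induction, one can prescribe
the determinant of the regular matrix. This leads to a sharper statement.

\begin{thm}\label{reduced}
Let $M$ be as in Theorem \ref{main}, satisfying {\rm(1)} and {\rm(2)}. Then
every non-zero squarefree form $F\in R_d$ is the determinant of a matrix in
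$V(M)$.
\end{thm}

The idea of proving surjectivity of the differential over a squarefree binary
form, one line at a time, and then passing to squarefree ternary forms, is taken
from \cite[Section 6]{Pow}, where it is applied to sums of four squares. Put
$P=(0,0,1)$.

\begin{lem}\label{cone}
Let $M$ be homogeneous and well-ordered, of size $n$ and degree $d$, with
non-negative diagonal and subdiagonal. Let $f\in K[x,y]$ be a non-zero
squarefree form of degree $d$. Then there is a regular $N\in V(M)$, with
$\det N=f$, such that any $n-1$ rows of $N(P)$ are linearly independent.
\end{lem}

\begin{proof}
We use induction on $n+d$. For $n=1$ take $N=(f)$. Let $n\geq2$.

Suppose that $m_{11}=0$, so that $m_{21}=0$ as well. Let $N'$ be given by
induction for $f$ and the matrix $M$ without its first row and column. Put
$$N=\begin{pmatrix}1&0\\ c&N'\end{pmatrix},\qquad c=(1,0,\dots,0)^{T}.$$
Then $\det N=f$, and $N$ is regular as in Case 1 above. Since any $n-2$ rows of
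$N'(P)$ are independent, so are any $n-1$ rows of $N(P)$.

Suppose that $m_{11}>0$, and write $f=\ell g$ with $\ell$ linear. As in Case 2
above, the inductive hypothesis applies to $M^-$ after an exchange of rows.
Applying it to $\pm g$, we get a regular $N\in V(M^-)$ with $\det N=g$, any
$n-1$ rows of which are independent at $P$. Its rows $N_2,\dots,N_n$ are then
independent at every point of the line $L=\{\ell=0\}\subset\pp^2$, because $g$
has no zero on $L$ other than $P$. So the complex of vector bundles
$$0\to\bigoplus_{i=2}^n\oo_L(m_{11}-m_{i1})\to\bigoplus_{j=1}^n\oo_L(m_{1j})
\to\oo_L(d)\to0,$$
with maps $(h_i)\mapsto\sum h_iN_i$ and $(g_j)\mapsto\sum g_jC_{1j}$, is exact
on each fiber, hence exact. The bundle on the left has $H^1=0$, since
$L\cong\pp^1$ and $m_{11}\geq m_{i1}$. Therefore the last map is surjective on
global sections, which means that $R_d=I(N)_d+\ell R_{d-1}$.

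As in Case 2, multiplying the first row of $N$ by $\ell$ now gives a regular
matrix in $V(M)$, and its determinant is $f$. Finally, add
$\sum_{i\geq2}z^{m_{11}-m_{i1}}N_i$ to the first row. This changes neither the
determinant nor the ideal of cofactors. At $P$, the first row becomes the sum of
the others, which are independent. So any $n-1$ rows are independent at $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
If $M$ has a negative subdiagonal entry, then $m_{11}=0$ or $m_{nn}=0$, and we
pass to a smaller matrix as in Case 1. So we may assume that the subdiagonal is
non-negative.

The image of $\det$ is invariant under linear changes of coordinates. A general
line meets the reduced curve $F=0$ in $d$ distinct points, so we may assume that
$f=F(x,y,0)$ is non-zero and squarefree. By Lemmas \ref{cone} and \ref{open},
the image of $\det$ contains a Zariski neighborhood of $f$. Hence it contains
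$F(x,y,tz)$ for some $t\in K\setminus\{0\}$. Rescaling $z$, we see that it
contains $F$.
\end{proof}

\end{document}
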